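\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\I}{\mathbb I}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbV}{\mathbb V}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bB}{\mathbf B}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bTh}{\boldsymbol\Theta}
\newcommand{\bDel}{\boldsymbol\Delta}
\newcommand{\calF}{\mathcal F}
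\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\hX}{\widehat X}
\newcommand{\Trel}{T_{\mathrm{rel}}}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\pt}{pt}

\title[A short proof of a K-theoretic realization]
{A short proof of the K-theoretic realization of affine $\mathrm i$quantum groups of type AIII}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Su and Wang that the quasi-split affine iquantum group of type AIII$_{2n-1}^{(\tau)}$ maps to the localized equivariant K-group of a Steinberg variety of type C, with surjective specializations. In the basis of torus fixed points all currents are given by one formula. The Serre relations follow from the quadratic relations by cancelling a polynomial, and surjectivity follows from a Vandermonde argument. The original formula for the middle current has to be completed by a diagonal term. We show that the theorem fails without it, and we also recover the relations which the original formula does satisfy.
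\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Ginzburg and Vasserot \cite{GV93,V98} constructed the quantum loop algebra of type A by convolution in the equivariant K-theory of Steinberg varieties, and Nakajima \cite{Na01} extended this to quiver varieties. For isotropic flags, one expects iquantum groups in place of quantum groups \cite{BKLW18}. With the Drinfeld presentations of \cite{LW21,Z22,LWZ24} in hand, Su and Wang \cite{SW} gave the K-theoretic construction for the quasi-split affine iquantum group $\tUi$ of type AIII$_{2n-1}^{(\tau)}$.

Their proof has three long parts: a case-by-case check of the quadratic current relations, a computation of the Serre relations, and a generation theorem for the convolution algebra, based on the geometry of orbits. The purpose of this paper is to make the first part uniform and to remove the other two.

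\subsection{}
Let $n,d\ge1$ and $N=2n$. Let $G=\Sp(2d)$, with maximal torus $T$, and let $\calZ$ be the Steinberg variety of $N$-step isotropic flags. An underline denotes the localization used in \cite{SW}; see \S\ref{subsec:loc}.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item There is a $\C(q)$-algebra homomorphism
\[
\Psi:\tUi\longrightarrow \underline K^{G\times\C^*}(\calZ),
\]
given on the current generators by the explicit classes of Theorem~\ref{thm:K}.
\item Let $a=(s,t)\in T\times\C^*$ satisfy $t^2\ne1$, and $e^\alpha(s)\neq1$, $t^2e^\alpha(s)\ne1$ for all roots $\alpha$. Then the specialization $\Psi_a:\tUi_t\to K^{G\times\C^*}(\calZ)_a$ is surjective.
\end{enumerate}
\end{theorem}

These are \cite[Theorems 6.4 and 7.1]{SW}, and the statement on standard modules \cite[Theorem 7.8]{SW} follows at once (Corollary~\ref{cor:modules}). There are two differences. First, $t$ may be a root of unity. Second, our image of the middle generator $B_{n,k}$ is that of \cite{SW} plus a class supported on the diagonal. All other generators have the same images as there.

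The second difference is a necessary correction. With the formulas as printed in \cite{SW}, a defining relation of $\tUi$ fails already for $n=2$, $d=1$; see Example~\ref{ex:fail}. The reason is that \cite{SW} verifies a modified list of relations, which is weaker than the presentation of $\tUi$. We therefore prove both statements. Theorem~\ref{thm:main} concerns $\tUi$ itself. Proposition~\ref{prop:SW} shows that the uncorrected classes satisfy the modified relations and generate the same specializations.

\subsection{}
The proof rests on three observations.

First, the localized convolution algebra is an algebra of matrices indexed by torus fixed points. Each current is a finite sum $\sum_p\delta(q^ipz)\,b_{i,p}$, where the matrices $b_{i,p}$ are given by one formula for $i<n$, $i=n$ and $i>n$. Thus each quadratic relation is checked only once.

Second, the quadratic relations alone imply the Serre relations multiplied by $(w_1-q^2w_2)(w_1-q^{-2}w_2)$. On the support of our currents, $w_1/w_2$ is never $q^{\pm2}$, so this factor can be cancelled. No product of three of our operators has to be computed.

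Third, $K^{G\times\C^*}(\calZ)_a$ is a full matrix algebra for the points $a$ in Theorem~\ref{thm:main}. A Vandermonde determinant recovers each $b_{i,p}$ from the currents, and products of the $b_{i,p}$ give all matrix units.

The only external inputs are the Drinfeld presentation of $\tUi$ and standard facts about flag varieties and equivariant K-theory. No result of \cite{SW} or of the type A theory is used.

\subsection{}
We now describe the closest earlier work. The varieties and the classes, apart from the diagonal term, are those of \cite{SW}, which follows \cite{V98}. The construction was extended to odd $N$ and to type D in \cite{LSX26}, and to unequal parameters in \cite{LXY26}.

Splitting a current into summands with simple exchange relations is the usual method for GKLO-type representations; see \cite{FT19} and, for iquantum groups, Lu, Wang and Weekes \cite{LWW26}. The representations in \cite{LWW26} also contain summands without a difference operator, of the same nature as our diagonal term. Appel, Li, Prze\'zdziecki and Vlaar \cite{ALPV26} obtain such representations conceptually, by pulling back representations of quantum loop algebras along a Drinfeld coaction, due to Lu and Pan in the unshifted case. They also prove a generic irreducibility theorem by recovering the Drinfeld generators from the restricted action. In that approach the Serre relations are dealt with in the proof of the coaction, and a representation of the quantum loop algebra is needed as input.

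The identity of Lemma~\ref{lem:serre} is not new. It is the combination of two identities of Lu and Wang \cite{LW21} from which Zhang \cite[\S5.1]{Z22} derives the current Serre relation, and we include a short proof. That Serre relations only carry information on the ``wheel'' $w_1/w_2=q^{\pm2}$ is familiar from shuffle algebras \cite{En00}. Our contribution is to see that this disposes of all Serre relations in the present problem, including the inhomogeneous one, once the diagonal term is in place.

\subsection{}
In Section~\ref{sec:conv} we identify the localized convolution algebra with an algebra of matrices. In Section~\ref{sec:rep} we recall $\tUi$ and define a matrix representation, whose relations are proved in Section~\ref{sec:proof}. Theorem~\ref{thm:main}(1) is proved in Section~\ref{sec:K}, and Theorem~\ref{thm:main}(2) in Section~\ref{sec:modules}. Appendix~\ref{app} treats the currents without the diagonal term.

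\section{The convolution algebra and its fixed point basis}\label{sec:conv}

In this section, we describe the localized K-group of $\calZ$ by matrices, and compute the matrix of a class on a conormal bundle. All K-groups are complexified.

\subsection{Flags and fixed points}
Let $V=\C^{2d}$ be the natural module of $G$, and let $W$ be the Weyl group. The set of $T$-weights of $V$ is
\[
X=\{x_1^{\pm1},\dots,x_d^{\pm1}\}.
\]
We write $V[p]$ for the weight line of $p\in X$. The characters $e^\alpha$ of the roots are the ratios $p/p'$ with $p\ne p'$ in $X$.

Let $\calF$ be the variety of all flags $F=(0=V_0\subset\dots\subset V_N=V)$ with $V_i^\perp=V_{N-i}$, the inclusions not necessarily strict. Let $\calN\subset\mathfrak{sp}(V)$ be the nilpotent cone, and put
\[
\calM=T^*\calF=\{(F,\xi)\in\calF\times\calN\mid \xi V_i\subset V_{i-1}\text{ for all }i\},
\qquad \calZ=\calM\times_\calN\calM .
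\]
The group $\bG=G\times\C^*$ acts, with $c\in\C^*$ multiplying $\xi$ by $c^{-2}$. Put $\bT=T\times\C^*$, and let $q$ be the standard character of $\C^*$. The groups $K^\bG(\calZ)$ and $K^\bT(\calZ)$ are algebras under convolution \cite[Chapter 5]{CG97}.

The $T$-fixed flags are indexed by the set
\[
\Omega=\big\{\nu:X\to\{1,\dots,N\}\ \big|\ \nu(p^{-1})=N+1-\nu(p)\big\},\qquad |\Omega|=N^d,
\]
where the flag $\nu$ has $V_i=\bigoplus_{\nu(p)\le i}V[p]$. We also regard $\nu$ as a point of the zero section of $\calM$. Write $T_\nu$ for the tangent space of $\calF$ at $\nu$; its weights are roots. For a sum of weights $U=\sum y$, put $\lambda(U)=\prod(1-y)$.

\subsection{Localization}\label{subsec:loc}
Put
\[
\Pi=\prod_{p\ne p'\in X}(1-p/p')(1-q^2p/p')\in K^\bG(\pt),
\qquad \A=\C[q^{\pm1},x_1^{\pm1},\dots,x_d^{\pm1}][\Pi^{-1}].
\]
The localized K-group is
\[
\underline K^\bG(\calZ)=\C(q)\otimes_{\C[q^{\pm1}]}K^\bG(\calZ)[\Pi^{-1}].
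\]
For $a\in\bT$, let $K^\bG(\calZ)_a=K^\bG(\calZ)\otimes_{K^\bG(\pt)}\C_a$, where $\C_a$ is given by evaluation at $a$. The conditions on roots in Theorem~\ref{thm:main}(2) say that $\Pi(a)\neq0$.

We use two standard facts.
\begin{enumerate}
\item[(K1)] For a $\bG$-variety $Y$, we have $K^\bT(Y)=K^\bT(\pt)\otimes_{K^\bG(\pt)}K^\bG(Y)$ and $K^\bG(Y)=K^\bT(Y)^W$ \cite[Theorem 6.1.22]{CG97}.
\item[(K2)] For a $\bT$-variety $Y$ and $a\in\bT$, the pushforward $K^\bT(Y^a)\to K^\bT(Y)$ is an isomorphism after localizing at the maximal ideal of $a$. If $Y$ is smooth and $Y^a$ is finite, then $\mathscr K=\sum_{y\in Y^a}\mathscr K|_y\,[y]/\lambda(T_y^*Y)$ in this localization \cite{Th92}, \cite[\S\S5.10--5.11]{CG97}.
\end{enumerate}

Let $[\mu,\nu]$ be the class of the point $(\mu,\nu)\in\calZ$, and put
\[
E_{\mu\nu}=\frac{[\mu,\nu]}{\lambda(T_\mu^*)\,\lambda(q^2T_\nu)}\in K^\bT(\calZ)[\Pi^{-1}].
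\]

\begin{prop}\label{prop:matrix}
We have $K^\bT(\calZ)[\Pi^{-1}]=\Mat_\Omega(\A)$, with matrix units $E_{\mu\nu}$. Hence $\underline K^\bG(\calZ)$ is the algebra of $W$-invariant matrices over $\C(q)\otimes_{\C[q^{\pm1}]}\A$, where $W$ acts on entries and indices. If $\Pi(a)\ne0$, then $K^\bG(\calZ)_a=\Mat_\Omega(\C)$.
\end{prop}

\begin{proof}
Let $a=(s,t)$ with $\Pi(a)\ne0$. The eigenvalues of $s$ on $V$ are distinct, so $\calF^s=\Omega$. The weights $q^{-2}e^\alpha$ of the fibers of $\calM$ over these points are not $1$ at $a$. Therefore $\calM^a=\Omega$ and $\calZ^a=\Omega\times\Omega$. By (K2), the map $\bigoplus\A\,[\mu,\nu]\to K^\bT(\calZ)[\Pi^{-1}]$ is an isomorphism at every maximal ideal of $\A$, and so it is an isomorphism.

The Koszul resolution of a point of $\calM$ gives
\[
[\mu,\nu]\star[\nu',\kappa]=\delta_{\nu\nu'}\,\lambda(T_\nu^*\calM)\,[\mu,\kappa],
\qquad T_\nu^*\calM=T_\nu^*+q^2T_\nu .
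\]
Thus the $E_{\mu\nu}$ multiply as matrix units. The remaining claims follow from (K1).
\end{proof}

\subsection{Classes on conormal bundles}
Let $\calO\subset\calF\times\calF$ be a $G$-orbit. Its preimage $\calZ_\calO$ in $\calZ$ is the conormal bundle of $\calO$, up to a sign on the second factor. Let $\Trel$ be the relative tangent bundle of the first projection $\calO\to\calF$. For $\mathscr K\in K^\bG(\calO)$, put
\[
\langle\mathscr K\rangle=\sum_{(\mu,\nu)\in\calO}\frac{\mathscr K|_{(\mu,\nu)}\,[\mu,\nu]}{\lambda(T^*_{(\mu,\nu)}\calZ_\calO)}\in\underline K^\bG(\calZ).
\]
If $\calO$ is closed, then by (K2) this is the pullback of $\mathscr K$ to $\calZ_\calO$, pushed forward to $\calZ$. If $\calO$ is not closed, this formula is the definition of the pushforward, as in \cite{SW}.

\begin{lemma}\label{lem:class}
For $(\mu,\nu)\in\calO$, the $(\mu,\nu)$ entry of $\langle\mathscr K\rangle$ is the restriction of $\mathscr K\cdot\lambda(q^2\Trel)/\lambda(\Trel^*)$ to $(\mu,\nu)$.
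\end{lemma}

\begin{proof}
At $(\mu,\nu)$, the tangent space of $\calO$ is $T_\mu+\Trel$, so the normal space is $T_\nu-\Trel$. Hence $T^*\calZ_\calO=T_\mu^*+\Trel^*+q^2(T_\nu-\Trel)$. Now compare with the definition of $E_{\mu\nu}$.
\end{proof}

\section{A matrix representation of the affine iquantum group}\label{sec:rep}

In this section, we recall the current presentation of $\tUi$ and write down a representation on a vector space with basis $\Omega$.

\subsection{The Drinfeld presentation}
Let $\I_0=\{1,\dots,N-1\}$, let $(c_{ij})$ be the Cartan matrix of type $A_{N-1}$, and put $\tau i=N-i$. Note that $c_{i,\tau i}=0$ for $i\ne n$, and that $c_{ij}=-1$ forces $j\ne\tau i$. We write $[2]=q+q^{-1}$, $[x,y]_v=xy-vyx$, and $\Sym_{z,w}f(z,w)=f(z,w)+f(w,z)$. Put
\[
\delta(z)=\sum_{k\in\Z}z^k,\qquad P(z,w)=(z-q^2w)(z-q^{-2}w)=P(w,z).
\]
Given symbols $B_{i,k}$, $\Theta_{i,m}$, $\K_i$ and $C$, form the series
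\begin{gather*}
\bB_i(z)=\sum_{k\in\Z}B_{i,k}z^k,\qquad
\bTh_i(z)=1+(q-q^{-1})\sum_{m\ge1}\Theta_{i,m}z^m,\qquad \bDel(z)=\delta(Cz),\\
\bQ_{ij}(z,w)=(q^{c_{ij}}z-w)\bB_i(z)\bB_j(w)+(q^{c_{ij}}w-z)\bB_j(w)\bB_i(z),\\
\bR(z,w)=\frac{\K_n\bDel(zw)}{q-q^{-1}}\,\Sym_{z,w}\frac{z^{-1}\bTh_n(w)}{1-q^2w/z},
\end{gather*}
where $(1-q^2w/z)^{-1}$ is expanded in powers of $w/z$ before symmetrizing. Finally, put
\begin{align*}
\bbS_{ij}(w_1,w_2|z)=\Sym_{w_1,w_2}\big(&\bB_i(w_1)\bB_i(w_2)\bB_j(z)-[2]\bB_i(w_1)\bB_j(z)\bB_i(w_2)\\
&+\bB_j(z)\bB_i(w_1)\bB_i(w_2)\big).
\end{align*}

\begin{theorem}[{\cite[Theorem 4.6]{LWZ24}; \cite{LW21} for $n=1$}]\label{thm:Dr}
The $\C(q)$-algebra $\tUi$ has generators $B_{i,k}$, $\Theta_{i,m}$, $\K_i^{\pm1}$, $C^{\pm1}$ $(i\in\I_0,\ k\in\Z,\ m\ge1)$ and the following defining relations. The element $C$ is central, all $\K_i$ and $\Theta_{j,m}$ commute with one another, and
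\begin{align}
\K_i\bB_j(w)&=q^{c_{\tau i,j}-c_{ij}}\bB_j(w)\K_i,\label{r:KB}\\
\bTh_i(z)\bB_j(w)&=\frac{(1-q^{-c_{ij}}z/w)(1-q^{c_{\tau i,j}}Czw)}{(1-q^{c_{ij}}z/w)(1-q^{-c_{\tau i,j}}Czw)}\,\bB_j(w)\bTh_i(z),\label{r:TB}\\
[\bB_i(z),\bB_j(w)]&=0\qquad(c_{ij}=0,\ j\ne\tau i),\label{r:comm}\\
\bQ_{ij}(z,w)&=0\qquad(j\ne\tau i),\label{r:Q}\\
[\bB_i(z),\bB_{\tau i}(w)]&=\frac{\bDel(zw)}{q-q^{-1}}\big(\K_{\tau i}\bTh_i(z)-\K_i\bTh_{\tau i}(w)\big)\qquad(i\ne n),\label{r:tau}\\
\bQ_{nn}(z,w)&=P(z,w)\bR(z,w),\label{r:nn}\\
\bbS_{ij}(w_1,w_2|z)&=0\qquad(c_{ij}=-1,\ i\ne n),\label{r:S0}\\
\bbS_{nj}(w_1,w_2|z)&=-[2]z\,[\bR(w_1,w_2),\bB_j(z)]_{q^{-2}}\label{r:S1}\\
&\qquad-(w_1+w_2)[\bB_j(z),\bR(w_1,w_2)]_{q^{-2}}\qquad(c_{nj}=-1).\notag
\end{align}
\end{theorem}

This presentation is reproduced in \cite[Theorem 4.1]{SW} and, with $C$ scaled away, in \cite[Definition 2.1]{LWW26}. The latter lists \eqref{r:comm} explicitly. We have only introduced the abbreviations $\bQ_{ij}$ and $\bR$, using that $\K_n$ is central.

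\subsection{The operators}
Let $\F=\C(q,x_1,\dots,x_d)$ and $\bbV=\bigoplus_{\nu\in\Omega}\F e_\nu$. Put
\[
\zeta(u)=\frac{qu-q^{-1}}{u-1}.
\]
For $i\in\I_0$, let $\phi_i(u)$ and $\psi_i(u)$ be the diagonal operators whose eigenvalues on $e_\nu$ are
\[
\phi_i^\nu(u)=\prod_{\nu(p)=i}\zeta(u/p),\qquad
\psi_i^\nu(u)=\phi_i^\nu(u)\,\phi_{\tau i}^\nu(u^{-1})=\prod_{\nu(p)=i}\zeta(u/p)\prod_{\nu(p)=i+1}\zeta(p/u).
\]
We have $\psi_{\tau i}(u)=\psi_i(u^{-1})$ and $\psi_i^\nu(\infty)=\psi_i^\nu(0)^{-1}=q^{v_i-v_{i+1}}$, where $v_i=|\nu^{-1}(i)|$.

If $p\in X$ and $\nu(p)=i+1$, let $m_{i,p}\nu\in\Omega$ be obtained from $\nu$ by moving $p$ from level $i+1$ to level $i$, and hence $p^{-1}$ from level $N-i$ to level $N+1-i$. Define
\begin{equation}\label{eq:b}
b_{i,p}\,e_\nu=\begin{cases}\phi_i^\nu(p)\,e_{m_{i,p}\nu}&\text{if }\nu(p)=i+1,\\0&\text{otherwise.}\end{cases}
\end{equation}
We enlarge $X$ to $\hX=X\cup\{1,-1\}$ and put
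\begin{equation}\label{eq:bdiag}
b_{n,\pm1}=\tfrac12\phi_n(\pm1),\qquad m_{n,\pm1}\nu=\nu,\qquad b_{i,\pm1}=0\quad(i\ne n).
\end{equation}
Finally, put
\begin{gather*}
\hat\bB_i(z)=\sum_{p\in\hX}\delta(q^ipz)\,b_{i,p},\qquad
\hat\bTh_i(z)=\frac{\psi_i(q^{-i}z^{-1})}{\psi_i(\infty)},\\
\hat\K_i=\psi_i(\infty)^{-1}\quad(i\ne n),\qquad \hat\K_n=-q .
\end{gather*}
Here $\hat\bTh_i(z)$ is expanded as a power series in $z$.

\begin{theorem}\label{thm:rep}
The assignment
\[
C\mapsto q^N,\quad \K_i\mapsto\hat\K_i,\quad \bB_i(z)\mapsto\hat\bB_i(z),\quad
\bTh_i(z)\mapsto\Big(\frac{1-q^{N+2}z^2}{1-q^Nz^2}\Big)^{\delta_{in}}\hat\bTh_i(z)
\]
defines a representation of $\tUi$ on $\bbV$.
\end{theorem}

The scalar factor for $i=n$ is the normalization of $\bTh_n$ used in \cite[Lemma 4.3]{SW}.

\section{Proof of Theorem \ref{thm:rep}}\label{sec:proof}

In this section, $C=q^N$, and $\bQ_{ij}$, $\bR$, $\bbS_{ij}$ are formed from the operators of Theorem~\ref{thm:rep}. The operators $\hat\K_i$ and $\hat\bTh_j(z)$ are diagonal, so they commute.

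We shall work with finite sums of products $\delta(z_1/c_1)\cdots\delta(z_r/c_r)$, with $c\in(\F^\times)^r$ and with operators as coefficients. For distinct $c$ these products are linearly independent, being distinct characters of $\Z^r$. The \emph{support} of such a sum is the set of $c$ with nonzero coefficient. Multiplying by a Laurent polynomial $f$ multiplies the coefficient at $c$ by $f(c)$. In particular, \emph{a polynomial with no zero on the support can be cancelled}.

\subsection{Relations \eqref{r:KB} and \eqref{r:TB}}
Let $\nu'=m_{j,p'}\nu$, with $p'\in\hX$. By the definition of the move,
\begin{equation}\label{eq:g}
\frac{\phi_i^{\nu'}(u)}{\phi_i^\nu(u)}=g_{ij}(u,p'):=\zeta(u/p')^{\delta_{ij}-\delta_{i,j+1}}\,\zeta(up')^{\delta_{i+j,N+1}-\delta_{i+j,N}} .
\end{equation}
This includes the case $j=n$, $p'=\pm1$, in which the two factors cancel. Put
\[
h_{ij}(y)=\zeta(y)^{\delta_{ij}-\delta_{i,j+1}}\,\zeta(y^{-1})^{\delta_{i+1,j}-\delta_{ij}}.
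\]
It equals $\zeta(y)/\zeta(y^{-1})$, $\zeta(y^{-1})$, $\zeta(y)^{-1}$ for $j=i,\ i+1,\ i-1$ respectively, and $1$ otherwise. In every case,
\begin{equation}\label{eq:h}
h_{ij}(q^{j-i}y)=\frac{q^{c_{ij}}y-1}{y-q^{c_{ij}}}.
\end{equation}
By \eqref{eq:g},
\[
\psi_i^{\nu'}(u)/\psi_i^\nu(u)=g_{ij}(u,p')\,g_{\tau i,j}(u^{-1},p')=h_{ij}(u/p')\,h_{\tau i,j}\big(1/(up')\big).
\]
Substitute $u=q^{-i}z^{-1}$ and $p'=q^{-j}w^{-1}$, as the factor $\delta(q^jp'w)$ in $\hat\bB_j(w)$ allows. Then $u/p'=q^{j-i}w/z$ and $1/(up')=q^{j-\tau i}Czw$. By \eqref{eq:h}, the ratio becomes $q^{c_{ij}-c_{\tau i,j}}$ times the fraction in \eqref{r:TB}. Setting $z=0$ gives \eqref{r:KB} for $i\neq n$; for $i=n$ that relation is trivial. Dividing by the value at $z=0$ gives \eqref{r:TB}.

\subsection{Relations \eqref{r:comm} and \eqref{r:Q}}
These two relations are the case $j\neq\tau i$ of the following lemma.

\begin{lemma}\label{lem:exch}
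Let $p,p'\in\hX$ and $(j,p')\ne(\tau i,p^{-1})$. Put $z=q^{-i}p^{-1}$ and $w=q^{-j}p'^{-1}$. Then
\begin{equation}\label{eq:exch}
(q^{c_{ij}}z-w)\,b_{i,p}b_{j,p'}+(q^{c_{ij}}w-z)\,b_{j,p'}b_{i,p}=0 .
\end{equation}
If $c_{ij}=0$, then $b_{i,p}$ and $b_{j,p'}$ commute.
\end{lemma}

\begin{proof}
Suppose first that $p'\ne p^{\pm1}$. The two moves do not interfere with each other. So the two products kill the same basis vectors, and they send any other $e_\nu$ to multiples of the same basis vector. By \eqref{eq:g}, the ratio of the two coefficients is $g_{ij}(p,p')/g_{ji}(p',p)$. The factors $\zeta(pp')$ cancel, and therefore
\[
b_{i,p}b_{j,p'}=h_{ij}(p/p')\,b_{j,p'}b_{i,p}.
\]
Since $p/p'=q^{j-i}w/z$, both claims follow from \eqref{eq:h}.

If $p'=p^{-1}$, both products vanish, because $j\ne\tau i$. There remains the case $p'=p\in X$. Then $b_{i,p}b_{j,p}=0$ unless $j=i+1$, and in that case $q^{c_{ij}}z-w=0$. The other product is treated symmetrically.
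\end{proof}

\subsection{Relations \eqref{r:tau} and \eqref{r:nn}}
Let $f(u)$ be a rational function whose poles, on the projective line, are simple and lie in $\F^\times$. Put
\[
\rho_p(f)=\frac1{q-q^{-1}}\Res_{u=p}f(u)\frac{du}u .
\]
Then $\rho_p(\zeta(u/p))=1$ and $\rho_{p^{-1}}(f(u^{-1}))=-\rho_p(f)$. Moreover,
\begin{equation}\label{eq:pf}
\frac{\bDel(zw)}{q-q^{-1}}\Big(f(q^{-i}z^{-1})-f(q^{\tau i}w)\Big)=\sum_p\rho_p(f)\,\delta(q^ipz)\,\delta(q^{\tau i}p^{-1}w),
\end{equation}
where the two terms on the left are expanded as power series in $z$ and in $w$. Indeed, by partial fractions it suffices to treat $f=1$ and $f=u/(u-p)$. For the latter, the difference on the left is $\sum_{k\ge0}(q^ipz)^k+\sum_{k\ge1}(q^{\tau i}p^{-1}w)^k$. Against $\bDel(zw)$ this equals $\delta(q^ipz)$.

\begin{lemma}\label{lem:res}
For all $p\in\hX$, we have
\begin{align}
\rho_p(\psi_i)&=[b_{i,p},b_{\tau i,p^{-1}}]\qquad(i\ne n),\label{eq:res1}\\
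\rho_p\Big(\frac{\psi_n}{u-u^{-1}}\Big)&=\frac{b_{n,p}b_{n,p^{-1}}}{qp-q^{-1}p^{-1}}+\frac{b_{n,p^{-1}}b_{n,p}}{qp^{-1}-q^{-1}p}.\label{eq:res2}
\end{align}
\end{lemma}

\begin{proof}
Let $p\in X$. The operator $b_{i,p}b_{\tau i,p^{-1}}$ is diagonal, and it kills $e_\nu$ unless $\nu(p)=i$. If $\nu(p)=i$, then by \eqref{eq:g} its eigenvalue is
\[
\Big(\phi_{\tau i}^\nu(u^{-1})\,\phi_i^\nu(u)\,\frac{\zeta(up)^{\delta_{in}}}{\zeta(u/p)}\Big)\Big|_{u=p}=\zeta(p^2)^{\delta_{in}}\rho_p(\psi_i^\nu).
\]
Replace $(i,p)$ by $(\tau i,p^{-1})$. We see that $b_{\tau i,p^{-1}}b_{i,p}$ kills $e_\nu$ unless $\nu(p)=i+1$, and then has eigenvalue $-\zeta(p^{-2})^{\delta_{in}}\rho_p(\psi_i^\nu)$. For the other $\nu$, the function $\psi_i^\nu$ is regular at $p$. Both identities follow, since $(p-p^{-1})\zeta(p^2)=qp-q^{-1}p^{-1}$.

Let $p=\pm1$. Then both sides of \eqref{eq:res1} vanish. Since $\psi_n(p)=\phi_n(p)^2$, both sides of \eqref{eq:res2} equal $p\,\phi_n(p)^2/\big(2(q-q^{-1})\big)$.
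\end{proof}

Let $i\ne n$. The right side of \eqref{r:tau} is the left side of \eqref{eq:pf} for $f=\psi_i$. By Lemma~\ref{lem:exch}, only the terms with $p'=p^{-1}$ contribute to $[\hat\bB_i(z),\hat\bB_{\tau i}(w)]$. Thus \eqref{r:tau} follows from \eqref{eq:res1}.

Now let $f=\psi_n/(u-u^{-1})$, so that $f(u^{-1})=-f(u)$. Using $\bDel(zw)z^{-1}=\bDel(zw)Cw$ and the normalization of $\bTh_n$, we get
\[
\bR(z,w)=\frac{-q\,\bDel(zw)}{q-q^{-1}}\Sym_{z,w}\frac{Cw\,\hat\bTh_n(w)}{1-Cw^2}
=\frac{-q^{n+1}\bDel(zw)}{q-q^{-1}}\Big(f(q^{-n}z^{-1})-f(q^nw)\Big).
\]
The poles of $f$ are simple and lie in $\hX$. So \eqref{eq:pf} gives
\begin{equation}\label{eq:R}
\bR(z,w)=-q^{n+1}\sum_{p\in\hX}\rho_p(f)\,\delta(q^npz)\,\delta(q^np^{-1}w).
\end{equation}
By \eqref{eq:res2}, the coefficient at the point $(z,w)=(q^{-n}p^{-1},q^{-n}p)$ is
\[
\frac{q^2\,b_{n,p}b_{n,p^{-1}}}{z-q^2w}+\frac{q^2\,b_{n,p^{-1}}b_{n,p}}{w-q^2z}.
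\]
Multiplied by $P(z,w)$, this becomes $(q^2z-w)b_{n,p}b_{n,p^{-1}}+(q^2w-z)b_{n,p^{-1}}b_{n,p}$, which is the coefficient of $\bQ_{nn}$ at the same point. All other coefficients of $\bQ_{nn}$ vanish by Lemma~\ref{lem:exch}. This proves \eqref{r:nn}.

\subsection{The Serre relations}
The next lemma holds for series with coefficients in any $\C(q)$-algebra.

\begin{lemma}[cf.\ {\cite{LW21}, \cite[\S5.1]{Z22}}]\label{lem:serre}
Suppose that $c_{ij}=-1$ and $\bQ_{ij}=0$. Then, with $\bQ=\bQ_{ii}(w_1,w_2)$,
\[
P(w_1,w_2)\,\bbS_{ij}(w_1,w_2|z)=-[2]z\,[\bQ,\bB_j(z)]_{q^{-2}}-(w_1+w_2)[\bB_j(z),\bQ]_{q^{-2}}.
\]
\end{lemma}

\begin{proof}
Let $\alpha,\beta,\gamma$ be the three products in the definition of $\bbS_{ij}$, in the order written, so that $\bbS_{ij}=\Sym_{w_1,w_2}(\alpha-[2]\beta+\gamma)$. The relation $\bQ_{ij}=0$ gives
\begin{equation}\label{eq:abc}
(w_1-qz)\beta=(qw_1-z)\gamma,\qquad (qw_2-z)\beta=(w_2-qz)\alpha .
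\end{equation}
Subtracting $q$ times the second equation from the first, we obtain $(w_1-q^2w_2)\beta=(qw_1-z)\gamma-q(w_2-qz)\alpha$. Hence, with $\sigma=w_1+w_2$,
\[
(w_1-q^2w_2)(\alpha-[2]\beta+\gamma)=(\sigma-q^2[2]z)\,\alpha+([2]z-q^2\sigma)\,\gamma .
\]
The two coefficients on the right are symmetric in $w_1,w_2$. Multiply by $q^{-2}(q^2w_1-w_2)$ and symmetrize. The result is
\[
P\,\bbS_{ij}=(q^{-2}\sigma-[2]z)\,\bQ\,\bB_j(z)+(q^{-2}[2]z-\sigma)\,\bB_j(z)\,\bQ,
\]
which is the claim.
\end{proof}

We have proved that $\bQ_{ij}=0$ for $c_{ij}=-1$, that $\bQ_{ii}=0$ for $i\ne n$, and that $\bQ_{nn}=P\bR$. By Lemma~\ref{lem:serre}, the relations \eqref{r:S0} and \eqref{r:S1} therefore hold after multiplication by $P(w_1,w_2)$.

By the definition of $\hat\bB_i$ and by \eqref{eq:R}, both sides of these relations are finite sums of products of delta functions. At each point of their supports, $w_1/w_2$ is a ratio of two elements of $\hX$. Such a ratio is never $q^{\pm2}$, so $P(w_1,w_2)$ can be cancelled. This completes the proof of Theorem~\ref{thm:rep}. \qed

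\section{The K-theoretic realization}\label{sec:K}

In this section, we identify the operators of Section~\ref{sec:rep} with classes on $\calZ$. By Proposition~\ref{prop:matrix}, we regard $\underline K^\bG(\calZ)$ as a subalgebra of $\Mat_\Omega(\F)=\End_\F(\bbV)$.

\subsection{The diagonal classes}
By Lemma~\ref{lem:class}, a class on $\calF$, placed on the diagonal $\calM\subset\calZ$, is the diagonal matrix of its restrictions to the fixed points. The weights of $V_i/V_{i-1}$ at $\nu$ form the set $\nu^{-1}(i)$. So $\hat\K_i$ and the coefficients of $\hat\bTh_i(z)$ are diagonal classes, given by symmetric Laurent polynomials in the Chern roots of $V_i/V_{i-1}$ and of $V_{i+1}/V_i$. They are the classes of \cite[\S6.1]{SW}.

We need one more family. For $k\in\Z$, put
\[
\mathscr D_k=\tfrac12\big(\phi_n(1)+(-1)^k\phi_n(-1)\big),\qquad
\phi_n^\nu(\pm1)=\prod_{\nu(p)=n}\frac{q\mp q^{-1}p}{1\mp p}.
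\]
This diagonal matrix is $W$-invariant. Its entries lie in $\A$, because $1\mp p$ divides $1-p^2$. Hence $\mathscr D_k\in\underline K^\bG(\calZ)$.

\subsection{The classes $\mathscr B_{i,k}$}
For $i\in\I_0$, let $\calO_i$ be the set of pairs of flags $(F,F')$ such that
\begin{itemize}
\item $V_k=V_k'$ for $k\ne i,N-i$;
\item $H:=V_i\cap V_i'$ is a hyperplane of $V_i$, and $H=V_i'$ if $i\ne n$.
\end{itemize}
The connected components of $\calO_i$ are $G$-orbits \cite[\S6]{BKLW18}, and they are closed if $i\ne n$. Let $\calL_i$ be the line bundle with fiber $V_i/H$. Summing over the components, we put
\[
\mathscr B_{i,k}=\big\langle(-q)^{-\operatorname{rk}\Trel}\det\Trel^*\otimes\calL_i^{\otimes k}\big\rangle .
\]
For $i<n$, $i=n$ and $i>n$, this is the class called $\mathscr E_{i,k}$, $\mathscr B_{n,k}$ and $\mathscr F_{\tau i,-k}$ in \cite{SW}. In the last case, note that $V_i/V_i'$ is dual to $V'_{N-i}/V_{N-i}$.

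\begin{prop}\label{prop:B}
We have $\mathscr B_{i,k}=\sum_{p\in X}p^k\,b_{i,p}$.
\end{prop}

\begin{proof}
The fixed points of $\calO_i$ are the pairs $(m_{i,p}\nu,\nu)$ with $p\in X$ and $\nu(p)=i+1$. At such a point $\calL_i$ has weight $p$.

Given $F$, the flag $F'$ is determined by the hyperplane $H/V_{i-1}$ of $V_i/V_{i-1}$ and, if $i=n$, by a line $V_n'/H\ne V_n/H$ in the plane $H^\perp/H$. The first choice contributes $\Hom(H/V_{i-1},V_i/H)$ to $\Trel$. The second contributes $\Hom(V[p^{-1}],V[p])$. Together, the weights of $\Trel$ are the $p/p'$ with $\nu(p')=i$, where $p'=p^{-1}$ occurs exactly when $i=n$.

In Lemma~\ref{lem:class}, each weight $y$ of $\Trel$ contributes the factor
\[
(-q)^{-1}y^{-1}\,\frac{1-q^2y}{1-y^{-1}}=\zeta(y).
\]
So the matrix entry is $p^k\phi_i^\nu(p)$, in agreement with \eqref{eq:b}.
\end{proof}

\subsection{The homomorphism}

\begin{theorem}\label{thm:K}
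There is a $\C(q)$-algebra homomorphism $\Psi:\tUi\to\underline K^\bG(\calZ)$ which sends $C$, $\K_i$ and $\bTh_i(z)$ to the diagonal classes of Theorem~\ref{thm:rep}, and
\[
B_{i,k}\longmapsto q^{ik}\big(\mathscr B_{i,k}+\delta_{in}\mathscr D_k\big).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:B} and \eqref{eq:bdiag}, this class is $\sum_{p\in\hX}(q^ip)^kb_{i,p}$, the coefficient of $z^k$ in $\hat\bB_i(z)$. So the representation of Theorem~\ref{thm:rep} takes values in the subalgebra $\underline K^\bG(\calZ)$.
\end{proof}

\begin{remark}
The $W$-invariant vectors with coordinates in $\C(q)\otimes_{\C[q^{\pm1}]}\A$ form a $\tUi$-submodule of $\bbV$. Such a vector is determined by one partially symmetric function for each $W$-orbit in $\Omega$. This is the polynomial representation of \cite[Theorem 4.8]{SW}, with the term $\mathscr D_k$ added.
\end{remark}

\section{Surjectivity and finite-dimensional modules}\label{sec:modules}

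In this section, we fix $a=(s,t)\in\bT$ with $\Pi(a)\ne0$ and $t^2\neq1$, and we prove Theorem~\ref{thm:main}(2).

\subsection{Surjectivity}
Let $\tUi_t$ be the specialization at $q=t$ of the $\C[q]_{(q-t)}$-subalgebra of $\tUi$ generated by the generators in Theorem~\ref{thm:Dr}. One may equally use the $\C$-algebra given by the same presentation at $q=t$, which maps onto it. The images of the generators have entries in $\A[(q-q^{-1})^{-1}]$. Evaluating these entries at $a$ gives
\[
\Psi_a:\tUi_t\longrightarrow K^\bG(\calZ)_a=\Mat_\Omega(\C).
\]

\begin{theorem}\label{thm:surj}
The elements $\Psi_a(B_{i,k})$ generate $\Mat_\Omega(\C)$. In particular, $\Psi_a$ is surjective.
\end{theorem}

\begin{proof}
Evaluate all matrices at $a$, and let $\mathcal A$ be the algebra generated by the $\Psi_a(B_{i,k})=\sum_{p\in\hX}(t^ip(s))^kb_{i,p}$. The numbers $p(s)$, for $p\in\hX$, are nonzero and distinct. By the Vandermonde determinant, each $b_{i,p}$ lies in $\mathcal A$.

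For $p\in X$, the coefficient $\phi_i^\nu(p)$ in \eqref{eq:b} is a product of factors $\zeta(p/p')$ with $p'\ne p$. These are units of $\A$, so they remain nonzero at $a$. Hence $b_{i,p}b_{\tau i,p^{-1}}$ is diagonal, and its entry at $\mu$ is nonzero exactly when $\mu(p)=i$. It follows that
\[
\prod_{p\in X,\ \nu(p)\le n}b_{\nu(p),\,p}\ b_{\tau\nu(p),\,p^{-1}}
\]
is a nonzero multiple of $E_{\nu\nu}$. Multiplying by $b_{i,p}$, we find $E_{\mu\nu}\in\mathcal A$ whenever $\mu=m_{i,p}\nu$. These moves raise or lower any one of the values $\nu(x_1),\dots,\nu(x_d)$ by one, so they lead from any element of $\Omega$ to any other. Thus $\mathcal A$ contains all matrix units.
\end{proof}

\subsection{Standard modules}
We recall the construction of \cite[\S8.6]{CG97}, as applied in \cite[\S7]{SW}. The direct image of the constant sheaf under $\calM^a\to\calN^a$ is, up to shifts, a sum $\bigoplus_\chi L_\chi\otimes\IC_\chi$. Here $\chi$ consists of an orbit of the centralizer of $s$ and an equivariant local system on it. For $\xi$ in this orbit, the standard module is the isotypic component $H_*(\calM_\xi^a)_\chi$ of the homology of the fiber. Both $L_\chi$ and the standard modules become $\tUi_t$-modules through $\Psi_a$ and the algebra isomorphism $K^\bG(\calZ)_a\simeq H_*^{BM}(\calZ^a)$ of \cite[\S5.11]{CG97}. Let $i_\xi$ be the inclusion of the point $\xi$.

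\begin{cor}\label{cor:modules}
Each nonzero $L_\chi$ is a simple $\tUi_t$-module, and
\[
[H_*(\calM^a_\xi)_\chi:L_{\chi'}]=\sum_k\dim H^k(i_\xi^!\IC_{\chi'})_\chi .
\]
More precisely, there is exactly one standard module for the given $a$. It is simple, of dimension $N^d$.
\end{cor}

\begin{proof}
The number $t^2$ is not an eigenvalue of $s$ on $\mathfrak{sp}(V)$, so $\calN^a=\{0\}$. The centralizer of $s$ is $T$, which is connected. So there is only one $\chi$, and $L_\chi=H_*(\calM_0^a)=\C^\Omega$ is the natural module of $H_*^{BM}(\Omega\times\Omega)=\Mat_\Omega(\C)$. It is simple over $\tUi_t$ by Theorem~\ref{thm:surj}, and both sides of the formula equal $1$.
\end{proof}

\appendix
\section{The currents without the diagonal term}\label{app}

In this appendix, we consider the currents used in \cite{SW}, namely
\[
\bB_i^\circ(z)=\sum_{k\in\Z}q^{ik}\mathscr B_{i,k}z^k=\sum_{p\in X}\delta(q^ipz)\,b_{i,p}.
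\]
We write $\bQ^\circ_{ij}$ and $\bbS^\circ_{ij}$ for the series formed from them.

\subsection{The diagonal term is needed}

\begin{example}\label{ex:fail}
Let $n=2$ and $d=1$, and write $B_i=B_{i,0}$. With $\K_2=-q$, the constant term of \eqref{r:S1} is the finite type Serre relation
\begin{equation}\label{eq:fin}
B_2^2B_1-[2]B_2B_1B_2+B_1B_2^2=B_1 .
\end{equation}
Put $x=x_1$, and label the basis $e_1,\dots,e_4$ of $\bbV$ by $\nu(x)$. The constant terms of the $\bB_i^\circ$ act by
\[
B_1e_2=e_1,\quad B_1e_3=e_4,\quad B_2e_2=\zeta(x^{-2})e_3,\quad B_2e_3=\zeta(x^2)e_2,
\]
and they kill $e_1$ and $e_4$. So the right side of \eqref{eq:fin} sends $e_2$ to $e_1$, whereas the left side sends it to
\[
\zeta(x^2)\zeta(x^{-2})\,e_1=\Big(1-\frac{(q-q^{-1})^2}{(x-x^{-1})^2}\Big)e_1 .
\]
Thus the $\bB_i^\circ$ and $\hat\K_i$ do not extend to a representation of $\tUi$.

After adding $\mathscr D_0$, the operator $B_2$ fixes $e_1$ and $e_4$, and
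\[
B_2e_2=\zeta(x^{-2})(e_2+e_3),\qquad B_2e_3=\zeta(x^2)(e_2+e_3).
\]
Hence $B_2^2=[2]B_2$ on the span of $e_2,e_3$, and \eqref{eq:fin} holds.
\end{example}

\subsection{The modified relations}
By \eqref{eq:pf}, the series $\bDel(zw)(\hat\bTh_n(z)-\hat\bTh_n(w))$ is a finite sum of products of delta functions, and $z\ne w$ on its support. Dividing each coefficient by the value of $w-z$, we define
\[
\bR^\circ(z,w)=\frac{\hat\K_n}{q-q^{-1}}\cdot\frac{\bDel(zw)\big(\hat\bTh_n(z)-\hat\bTh_n(w)\big)}{w-z}.
\]

\begin{prop}\label{prop:SW}
The operators $\bB_i^\circ(z)$, $\hat\bTh_i(z)$, $\hat\K_i$ and $C=q^N$ satisfy all relations of Theorem~\ref{thm:Dr}, with \eqref{r:nn} and \eqref{r:S1} replaced by
\begin{align}
\bQ^\circ_{nn}(z,w)&=P(z,w)\bR^\circ(z,w),\label{eq:m1}\\
(z-qw_1)(z-qw_2)\,\bbS^\circ_{nj}(w_1,w_2|z)&=(q-q^{-1})\,z\,P(w_1,w_2)\bR^\circ(w_1,w_2)\bB_j^\circ(z).\label{eq:m2}
\end{align}
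For $a$ as in Section~\ref{sec:modules}, the classes $\mathscr B_{i,k}$ generate $K^\bG(\calZ)_a$.
\end{prop}

These are the relations of \cite[Theorem 4.6]{SW}, in the sense in which they are verified there.

\begin{proof}
By \eqref{eq:pf}, the series $\bR^\circ$ is the part of the sum \eqref{eq:R} with $p\in X$. So Section~\ref{sec:proof}, with $\hX$ replaced by $X$, proves every relation except \eqref{eq:m2}. For the latter, use \eqref{eq:abc} to express $\beta$ and $\gamma$ through $\alpha$, together with the identity
\begin{multline*}
(qw_1-z)(qw_2-z)-[2](qw_1-z)(w_2-qz)+(w_1-qz)(w_2-qz)\\
=(q-q^{-1})\,z\,(q^2w_1-w_2).
\end{multline*}
After symmetrizing, we get
\[
(z-qw_1)(z-qw_2)\,\bbS^\circ_{nj}=(q-q^{-1})\,z\,\bQ^\circ_{nn}(w_1,w_2)\bB^\circ_j(z),
\]
and \eqref{eq:m2} follows from \eqref{eq:m1}. The proof of Theorem~\ref{thm:surj} uses only the $b_{i,p}$ with $p\in X$, so it also gives the last claim.
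\end{proof}

\begin{remark}
The proof shows why the modified relations are weaker than those of $\tUi$. Relation \eqref{eq:m2} is a formal consequence of the quadratic relations, so it imposes no further condition. Relation \eqref{eq:m1} omits the two terms of \eqref{eq:R} supported at $z=w=\pm q^{-n}$. These terms are exactly what the operators $b_{n,\pm1}$ supply.
\end{remark}

\begin{thebibliography}{BKLW18}

\bibitem[ALPV26]{ALPV26}
A.~Appel, J.-R.~Li, T.~Prze\'zdziecki and B.~Vlaar,
\emph{Quantum loop symmetric pairs and meromorphic abelian K-matrices},
arXiv:2611.17138.

\bibitem[BKLW18]{BKLW18}
H.~Bao, J.~Kujawa, Y.~Li and W.~Wang,
\emph{Geometric Schur duality of classical type},
Transform. Groups \textbf{23} (2018), 329--389.

\bibitem[CG97]{CG97}
N.~Chriss and V.~Ginzburg,
\emph{Representation theory and complex geometry},
Birkh\"auser, Boston, 1997.

\bibitem[En00]{En00}
B.~Enriquez,
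\emph{On correlation functions of Drinfeld currents and shuffle algebras},
Transform. Groups \textbf{5} (2000), 111--120.

\bibitem[FT19]{FT19}
M.~Finkelberg and A.~Tsymbaliuk,
\emph{Multiplicative slices, relativistic Toda and shifted quantum affine algebras},
Progr. Math. \textbf{330} (2019), 133--304.

\bibitem[GV93]{GV93}
V.~Ginzburg and E.~Vasserot,
\emph{Langlands reciprocity for affine quantum groups of type $A_n$},
Internat. Math. Res. Notices (1993), no.~3, 67--85.

\bibitem[LSX26]{LSX26}
L.~Luo, C.~Su and Z.~Xu,
\emph{Affine iquantum groups and Steinberg varieties of type C, II},
arXiv:2605.09589.

\bibitem[LW21]{LW21}
M.~Lu and W.~Wang,
\emph{A Drinfeld type presentation of affine $\imath$quantum groups I: split ADE type},
Adv. Math. \textbf{393} (2021), 108111.

\bibitem[LWW26]{LWW26}
K.~Lu, W.~Wang and A.~Weekes,
\emph{Shifted affine iquantum groups of quasi-split ADE types},
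arXiv:2603.28446.

\bibitem[LWZ24]{LWZ24}
M.~Lu, W.~Wang and W.~Zhang,
\emph{Braid group action and quasi-split affine $\imath$quantum groups II: higher rank},
Comm. Math. Phys. \textbf{405} (2024).

\bibitem[LXY26]{LXY26}
L.~Luo, Z.~Xu and Y.~Yang,
\emph{K-theoretic construction of affine quantum Schur algebras and iquantum groups with unequal parameters},
arXiv:2606.15722.

\bibitem[Na01]{Na01}
H.~Nakajima,
\emph{Quiver varieties and finite dimensional representations of quantum affine algebras},
J. Amer. Math. Soc. \textbf{14} (2001), 145--238.

\bibitem[SW]{SW}
C.~Su and W.~Wang,
\emph{Affine iquantum groups and Steinberg varieties of type C},
arXiv:2407.06865. (Statements and numbering refer to the arXiv version.)

\bibitem[Th92]{Th92}
R.~W.~Thomason,
\emph{Une formule de Lefschetz en K-th\'eorie \'equivariante alg\'ebrique},
Duke Math. J. \textbf{68} (1992), 447--462.

\bibitem[V98]{V98}
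E.~Vasserot,
\emph{Affine quantum groups and equivariant K-theory},
Transform. Groups \textbf{3} (1998), 269--299.

\bibitem[Z22]{Z22}
W.~Zhang,
\emph{A Drinfeld type presentation of affine $\imath$quantum groups II: split BCFG type},
Lett. Math. Phys. \textbf{112} (2022); arXiv:2102.03203.

\end{thebibliography}

\end{document}
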